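\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\makeatletter
\renewcommand{\subsubsection}{\@startsection{subsubsection}{3}{0mm}{\medskipamount}{-0.3em}{\normalfont\normalsize\itshape}}
\makeatother
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ddd}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Hom}{\mathtt{Hom}}
\newcommand{\Sh}{\mathtt{Sh}}
\newcommand{\Ab}{\mathtt{Ab}}
\newcommand{\id}{\mathtt{id}}
\newcommand{\pr}{\mathtt{pr}}

\title{Delocalized twisted cohomology via a Cartan resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

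\subsubsection{}
A smooth gerbe with band $U(1)$ over an orbifold $X$ determines two objects over the loop (or inertia) orbifold $LX$. One is the pulled back gerbe $f_L:G_L\to LX$. The other is a locally constant sheaf $\cL$ of complex lines, the inner local system. Tu and Xu \cite{TX} constructed a Chern character from twisted $K$-theory to the de Rham cohomology of $LX$, twisted by $\cL$ and by a closed three-form $\lambda$. Bunke, Schick and Spitzweck \cite{BSS08} introduced the sheaf cohomology $H^*(G_L;f_L^*\cL)$ as a version of this theory which involves no choice of $\lambda$. Their main theorem identifies it with a non-periodic twisted de Rham cohomology.

\subsubsection{}
The proof in \cite[Sec.~3.3]{BSS08} builds on the case of manifolds \cite[Thm.~1.1]{BSS07}. There the derived direct image of $\R$ is represented by the \v{C}ech--de Rham complex of the nerve of an atlas, and the product of this complex is used to define a comparison map. To see that this map is a quasi-isomorphism one localizes to the trivial gerbe, identifies the cohomology of $[*/U(1)]$ with that of the space $BU(1)$, and checks that a certain cocycle is a polynomial generator. The statement about global sections needs, in addition, a projection formula and a vanishing theorem for orbifolds. The later treatment in \cite[Sec.~2.3]{BSS11} works with the same \v{C}ech--de Rham complex.

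In this note we replace all these steps by one explicit resolution and one averaging map.

\subsection{Description of the results}

\subsubsection{}
Let $f:G\to Y$ be a smooth gerbe with band $U(1)$ over an orbifold, equipped with a connection of curvature $\lambda$. Let $\cE$ be a locally constant sheaf of finite-dimensional vector spaces on $Y$, and put
$$K:=\Omega_Y(\cE)[[z]]_\lambda\ ,\qquad \deg z=2\ ,\qquad d_\lambda:=d+\lambda\frac{d}{dz}\ .$$
We construct a resolution $f^*\cE\to W$ whose terms are acyclic for $f_*$ and for global sections, and for which
$$f_*W\cong K$$
is an isomorphism of \emph{complexes}. This gives $Rf_*f^*\cE\cong K$ and computes $H^*(G;f^*\cE)$. The case $Y=LX$, $\cE=\cL$ yields both comparison theorems of \cite{BSS08}, the cohomological one and its refinement in the derived category (Theorem \ref{deloc}).

\subsubsection{}
Locally on $G$, the resolution is obtained from $K$ by adjoining a one-form $\theta$ with differential $z-\beta$, where $\beta$ is the local primitive of $\lambda$ provided by the connection. This kills the variable $z$, so that the Poincar\'e lemma applies (Lemma \ref{res}).

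We realize $\theta$ as a connection form on a circle bundle. Then $W$ lies in a sheaf $C$ of forms on the total space of this bundle, and $C$ is acyclic for formal reasons (Lemma \ref{acyc}). Averaging gives a retraction $C\to W$ (Lemma \ref{retr}). The retraction shows that $W$ is acyclic, and it also computes $f_*W$ (Lemma \ref{push}).

\subsubsection{}
From \cite{BSS07} and \cite{BSS08} we take only definitions. Besides the Poincar\'e lemma and elementary sheaf theory we use two textbook facts (see \cite{God}): fine sheaves and flasque sheaves on a manifold have no higher cohomology, and derived functors can be computed by acyclic resolutions. No simplicial manifolds, spectral sequences or base change theorems occur. The cohomology of $BU(1)$ is not an input; it is the special case $Y=*$ of the result.

\subsubsection{}
The ingredients have well-known ancestors. The idea of matching $z$ with the connection of the gerbe is from \cite{BSS07}, and such connections go back to Brylinski \cite{Bry}. The differential of $W$ is a twisted form of Cartan's equivariant differential, and Lemma \ref{res} is a version of his theorem on free actions \cite{Car}. Freed and Hopkins \cite{FH} interpret the Weil algebra through a universal connection on the site of manifolds. Averaging over a compact group relates simplicial and Cartan models in the work of Bott \cite{Bot} and Getzler \cite{Get}. Averaging with a cut-off function on a proper groupoid appears in \cite{Tu} and \cite{Cra}, and also in \cite{BSS08}. The principle that a summand of a coinduced object is acyclic is familiar from group cohomology.

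Kraasch-Tarnowsky \cite{KT} has recently studied Cartan-type models for proper regular groupoids through the spectral sequence of the simplicial de Rham complex. The differential described there preserves the polynomial degree, so it does not contain the term $\lambda\frac{d}{dz}$, and we do not use those results. Our contribution is the resolution $W$ on the gerbe and the observation that a single retraction proves the comparison.

\section{Sheaves and gerbes}

\subsection{Sheaves on smooth stacks}

\subsubsection{}
Manifolds are Hausdorff and second countable, and their components may have different dimensions. An atlas of a stack $S$ is a representable surjective submersion $A\to S$ from a manifold. It is an orbifold atlas if the groupoid $A\times_SA\rightrightarrows A$ is proper and \'etale. A stack is called smooth if it has an atlas, and an orbifold if it has an orbifold atlas.

We use the site $\bS$ attached to a smooth stack $S$ in \cite{BSS07}. Its objects are the representable submersions $V\to S$ from manifolds. A morphism is a smooth map together with a $2$-isomorphism over $S$. Coverings are jointly surjective families of submersions, so every covering is refined by an open covering. The product of $V$ and $V'$ in $\bS$ is $V\times_SV'$.

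We identify objects of $\bS$ with the sheaves they represent, and write $\Z[T]$ for the free abelian sheaf on a sheaf of sets $T$. If $*$ is the final sheaf, then
$$\Gamma_SF:=\Hom(*,F)=\lim_{V\in\bS}F(V)\ ,\qquad H^*(S;F):=R^*\Gamma_S(F)\ .$$
In \cite{BSS08} the functor $\Gamma_S$ is also written $\mathtt{ev}\circ p_*$, where $p:S\to *$.

\subsubsection{}
The following standard fact is the only vanishing statement we start from.

\begin{lem}\label{fine}
Let $F$ be a sheaf of modules over the smooth functions on $\bS$, and let $F\to I^\cdot$ be an injective resolution in $\Sh_\Ab\bS$. Then $0\to F(V)\to I^0(V)\to I^1(V)\to\dots$ is exact for every $V\in\bS$.
\end{lem}

\begin{proof}
Restriction to the open subsets of $V$ is an exact functor, because surjectivity of a map of sheaves can be tested with open coverings. For open subsets $V''\subseteq V'$ of $V$ the map $\Z[V'']\to\Z[V']$ is injective, so $I^q(V')\to I^q(V'')$ is surjective. Thus $I^\cdot$ restricts to a flasque resolution of the fine sheaf $F_{|V}$ on the manifold $V$.
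\end{proof}

\subsection{Gerbes with connection}

\subsubsection{}
Let $Y$ be an orbifold and $f:G\to Y$ a smooth gerbe with band $U(1)$. Composition with $f$ is a functor $\bG\to\bY$ which takes atlases to atlases. For maps $V,V'\to G$ from manifolds such that $V\times_YV'$ is a manifold, the band makes
\begin{equation}\label{band}
V\times_GV'\to V\times_YV'
\end{equation}
a principal $U(1)$-bundle, naturally in $V$ and $V'$.

The pull-back $f^*$ and its right adjoint $f_*$ are given by
$$(f^*F)(V)=F(V\to G\to Y)\ ,\qquad (f_*F)(U)=\Hom(f^*U,F)\ .$$
So a section of $f_*F$ over $U\in\bY$ is a compatible family of elements of the groups $F(V)$, indexed by the objects $V\in\bG$ together with a morphism $g:V\to U$ in $\bY$. Since $f^*$ preserves the final sheaf, we have $\Gamma_Y\circ f_*=\Gamma_G$.

\subsubsection{}
Fix a non-zero vector in the Lie algebra of $U(1)$. On a principal $U(1)$-bundle let $\iota$ denote contraction with the corresponding vector field. A connection form is an invariant real one-form $\alpha$ with $\iota\alpha=1$.

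A \emph{connection} on the gerbe consists of an atlas $A\to G$, a connection form $\alpha$ on $A\times_GA\to A\times_YA$, and a form $\beta\in\Omega^2(A)$ such that
\begin{equation}\label{conn}
\pr_{12}^*\alpha+\pr_{23}^*\alpha=\pr_{13}^*\alpha\ ,\qquad d\alpha=\pr_2^*\beta-\pr_1^*\beta\ .
\end{equation}
Its \emph{curvature} is the closed form $\lambda\in\Omega^3(Y)$ which pulls back to $d\beta$ on $A$. Other normalizations or sign conventions multiply $\lambda$ by a non-zero constant, which can be absorbed in the variable $z$.

We fix a connection, and we may assume that $A\to Y$ is an orbifold atlas. Indeed, take an orbifold atlas $B\to Y$. After replacing $B$ by the disjoint union of the members of a countable open covering, the surjective submersion $B\times_YA\to B$ has a section. This gives a map $B\to A$ over $Y$, and $B\to A\to G$ is an atlas by (\ref{band}). The pull-back of $(\alpha,\beta)$ to this atlas is a connection with the same curvature.

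\subsubsection{}
Let $\cE$ be a locally constant sheaf of finite-dimensional real vector spaces on $\bY$. On each $U\in\bY$ it consists of the parallel sections of a flat vector bundle. Let $(\Omega(U;\cE),d)$ be the de Rham complex with values in this bundle. The twisted de Rham complex is the complex of sheaves $K:=\Omega_Y(\cE)[[z]]_\lambda$ given by
$$K(U):=\Omega(U;\cE)[z]\ ,\qquad \deg z=2\ ,\qquad d_\lambda:=d+\lambda\frac{d}{dz}\ .$$
In any given degree there is no difference between polynomials and power series in $z$.

\subsubsection{}
For $U\in\bY$ the projection $\pi:U\times_YA\to U$ is a surjective local diffeomorphism.

\begin{lem}\label{cut}
There are $\Omega(U)$-linear maps $\sigma:K(U\times_YA)\to K(U)$ of degree zero, natural in $U\in\bY$, such that $\sigma\circ\pi^*=\id$.
\end{lem}

\begin{proof}
The orbit space $|Y|$ of $A\times_YA\rightrightarrows A$ is locally compact, Hausdorff and second countable, and $A\to|Y|$ is open. So we can choose compactly supported smooth functions $\rho_i\ge0$ on $A$ such that the images of the sets $\{\rho_i>0\}$ form a locally finite covering of $|Y|$. Let $\rho$ be the pull-back of $\sum_i\rho_i$ to $U\times_YA$. Since the groupoid is proper, the support of $\rho$ is proper over $U$. For $\psi\in K(U\times_YA)$ the sum $\pi_!(\rho\psi)$ over the fibres of $\pi$ is therefore locally finite and defines an element of $K(U)$. It is $\Omega(U)$-linear in $\psi$ and compatible with pull-back along every morphism $U'\to U$. The function $\pi_!(\rho)$ is positive, and we put $\sigma(\psi):=\pi_!(\rho\psi)/\pi_!(\rho)$.
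\end{proof}

\section{The de Rham model}

\subsection{The resolution}

\subsubsection{}
For $V\in\bG$ consider the maps $V\times_GA\to V\times_YA\to V$. The first is a circle bundle and the second is a surjective local diffeomorphism. By pull-back we obtain inclusions
$$K(V)\ \subseteq\ K(V\times_YA)\ \subseteq\ K(V\times_GA)=:C(V)\ .$$
This defines a graded sheaf $C$ on $\bG$ containing $f^*K$. The flat coefficient bundles are all pulled back from $V$. Hence $U(1)$ and $\iota$ act on $C(V)$, and $K(V\times_YA)$ consists of the invariant elements annihilated by $\iota$. We also write $\beta$ for the pull-back of $\beta$ along $V\times_GA\to A$.

\subsubsection{}
A \emph{lift} of $V\in\bG$ is a morphism $a:V\to A$ in $\bG$. Every object has an open covering by objects which admit lifts. For a lift $a$ we put
$$\theta_a:=(a\times\id)^*\alpha\in\Omega^1(V\times_GA)\ ,\qquad \beta_a:=a^*\beta\in\Omega^2(V)\ .$$
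Since $a\times\id:V\times_GA\to A\times_GA$ is a map of circle bundles, $\theta_a$ is a connection form. Along a morphism $g:V'\to V$ in $\bG$ it pulls back to $\theta_{a\circ g}$. If $b$ is a second lift, then (\ref{conn}) gives
\begin{equation}\label{theta}
\theta_a-\theta_b=(a,b)^*\alpha\in\Omega^1(V)\ ,\qquad d\theta_a=\beta-\beta_a\ ,\qquad d\beta_a=\lambda\ .
\end{equation}

\begin{ddd}
Let $W\subseteq C$ be the graded subsheaf of sections which, locally on $V$, have the form
$$\omega+\theta_a\wedge\eta$$
for a lift $a$ and sections $\omega,\eta$ of $f^*K$. We equip it with the operator
$$D:=d_\lambda+(z-\beta)\,\iota\ .$$
\end{ddd}

By (\ref{theta}) the condition does not depend on the lift. Applying $\iota$ recovers $\eta$, so $\omega$ and $\eta$ are unique. Consequently $W(V)=K(V)\oplus\theta_a\wedge K(V)$ whenever $V$ has a lift $a$. Using (\ref{theta}) once more we get
\begin{equation}\label{cone}
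D(\omega+\theta_a\wedge\eta)=d_\lambda\omega+(z-\beta_a)\eta-\theta_a\wedge d_\lambda\eta\ .
\end{equation}
In particular $D$ preserves $W$ and agrees with $d_\lambda$ on $f^*K$.

\begin{lem}\label{res}
We have $D^2=0$, and $f^*\cE\to(W,D)$ is a resolution.
\end{lem}

\begin{proof}
Both assertions are local, so let $V$ have a lift $a$. Put $u:=z-\beta_a$. Since $d\beta_a=\lambda$, multiplication by $u$ commutes with $d_\lambda$. Formula (\ref{cone}) says that $W(V)$ is the mapping cone of $u:K(V)[-2]\to K(V)$. In particular $D^2=0$.

As $u$ is a monic linear polynomial in $z$, multiplication by $u$ is injective, and division with remainder gives $K(V)=\Omega(V;\cE)\oplus uK(V)$. Therefore the inclusion $\Omega(V;\cE)\to W(V)$ is a quasi-isomorphism. The Poincar\'e lemma finishes the proof.
\end{proof}

\subsection{Averaging}

\subsubsection{}
The next lemma is the main step. The map $r$ is not required to commute with differentials.

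\begin{lem}\label{retr}
There is a morphism of graded sheaves $r:C\to W$ which is the identity on $W$ and which agrees with $\sigma$ on $K(V\times_YA)\subseteq C(V)$ for all $V\in\bG$.
\end{lem}

\begin{proof}
Let $V$ have a lift $a$, and let $\bar\phi$ be the $U(1)$-average of $\phi\in C(V)$. Since $\theta_a$ is a connection form, there is a unique decomposition
$$\bar\phi=\phi_0+\theta_a\wedge\phi_1\ ,\qquad \phi_0,\phi_1\in K(V\times_YA)\ ,$$
with $\phi_1=\iota\bar\phi$. We define
$$r(\phi):=\sigma(\phi_0)+\theta_a\wedge\sigma(\phi_1)\ .$$
Passing to another lift $b$ leaves $\phi_1$ unchanged and adds $(\theta_a-\theta_b)\wedge\phi_1$ to $\phi_0$. Since $\theta_a-\theta_b\in\Omega^1(V)$ and $\sigma$ is $\Omega(V)$-linear, $r(\phi)$ does not change. Each step of the construction is compatible with morphisms $V'\to V$ in $\bG$, so these maps glue to a morphism of sheaves.

For $\phi\in W(V)$ we have $\bar\phi=\phi$ and $\phi_0,\phi_1\in K(V)$, hence $r(\phi)=\phi$. For $\phi\in K(V\times_YA)$ we have $\phi_0=\phi$ and $\phi_1=0$, hence $r(\phi)=\sigma(\phi)$.
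\end{proof}

\subsubsection{}
For a sheaf $F$ on $\bG$ let $F^A(V):=F(V\times_GA)$, so that $C=(f^*K)^A$. This is the internal Hom from $A$ to $F$. Thus $\Hom(T,F^A)=\Hom(T\times A,F)$ for every sheaf of sets $T$. For $T=*$ the product $T\times A$ is represented by $A$. For $T=f^*U$ it is represented by the object $U\times_YA\to A\to G$ of $\bG$. We conclude that
\begin{equation}\label{coind}
\Gamma_G(F^A)=F(A)\ ,\qquad (f_*F^A)(U)=F(U\times_YA)\ .
\end{equation}

\begin{lem}\label{acyc}
The sheaves $C^n$ and $W^n$ are acyclic for $f_*$ and for $\Gamma_G$.
\end{lem}

\begin{proof}
Let $f^*K^n\to I^\cdot$ be an injective resolution. Lemma \ref{fine}, applied to the objects $V\times_GA$, shows that $C^n\to(I^\cdot)^A$ is a resolution. It consists of injective sheaves, since $F\mapsto F^A$ is right adjoint to the exact functor $-\otimes\Z[A]$. By (\ref{coind}) and Lemma \ref{fine}, the complexes $\Gamma_G((I^\cdot)^A)$ and $f_*((I^\cdot)^A)$ are exact in positive degrees. Hence $C^n$ is acyclic. By Lemma \ref{retr} the sheaf $W^n$ is a direct summand of $C^n$.
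\end{proof}

\subsubsection{}
The inclusion of complexes $f^*K\to W$ has an adjoint $e:K\to f_*W$. It sends $\omega\in K(U)$ to the family $(g^*\omega)_{g:V\to U}$.

\begin{lem}\label{push}
The map $e:K\to f_*W$ is an isomorphism of complexes.
\end{lem}

\begin{proof}
Fix $U\in\bY$. Under (\ref{coind}), an element $\psi\in K(U\times_YA)$ corresponds to the section of $f_*C$ whose value at $g:V\to U$ is
$$(g\times\id)^*\psi\in K(V\times_YA)\subseteq C(V)\ .$$
By Lemma \ref{retr} and the naturality of $\sigma$, the map $r$ takes this value to $g^*\sigma(\psi)$. Thus $f_*r=e\circ\sigma$ on sections over $U$. Being a retraction, $f_*r$ is surjective on these sections, and hence so is $e$. The composition of $e$ with $f_*W\subseteq f_*C$ is $\pi^*:K(U)\to K(U\times_YA)$, so $e$ is also injective.
\end{proof}

\subsection{Comparison}

\subsubsection{}
We first state the result for an arbitrary orbifold and an arbitrary local system.

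\begin{theorem}\label{general}
Let $f:G\to Y$ be a smooth gerbe with band $U(1)$ over an orbifold, with a connection of curvature $\lambda$. Let $\cE$ be a locally constant sheaf of finite-dimensional real vector spaces on $\bY$. Then there are isomorphisms
$$Rf_*(f^*\cE)\ \cong\ \Omega_Y(\cE)[[z]]_\lambda\ \cong\ Rf_*(\R_\bG)\otimes_\R\cE$$
in $D^+(\Sh_\Ab\bY)$, and
$$H^*(G;f^*\cE)\ \cong\ H^*\big(\Gamma_Y\,\Omega_Y(\cE)[[z]]_\lambda\big)\ .$$
\end{theorem}

\begin{proof}
By Lemmas \ref{res} and \ref{acyc}, the resolution $W$ computes both $Rf_*$ and $R\Gamma_G$ of $f^*\cE$. Lemma \ref{push} then gives
$$Rf_*(f^*\cE)\cong f_*W\cong K\ ,\qquad R\Gamma_G(f^*\cE)\cong\Gamma_GW=\Gamma_Yf_*W\cong\Gamma_YK\ .$$
All these maps are $\R$-linear. Injective sheaves of real vector spaces are also injective as abelian sheaves, because $\R$ is flat over $\Z$. So the case $\cE=\R$ gives $Rf_*(\R_\bG)\cong\Omega_Y[[z]]_\lambda$ in the derived category of sheaves of real vector spaces. Applying the exact functor $-\otimes_\R\cE$ yields the remaining isomorphism.
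\end{proof}

\subsubsection{}
Now let $G\to X$ be a smooth gerbe with band $U(1)$ over an orbifold $X$. We recall the objects which enter the statement of the comparison in \cite{BSS08}.

The loop stack $LX$ classifies pairs $(x,\gamma)$ of a point of $X$ and an automorphism of $x$. It is an orbifold \cite[Lemma 3.1.1]{CR}, and $f_L:G_L:=LX\times_XG\to LX$ is a gerbe with band $U(1)$. The lifts of $\gamma$ to an automorphism of a point of $G$ over $x$ form a circle. These circles make up a $U(1)$-bundle over $LX$ with a canonical flat structure \cite[Prop.~3.9]{TX}, and $\cL$ is the sheaf of parallel sections of the associated complex line bundle. For us it only matters that $\cL$ is locally constant of finite rank. Given a connection on $f_L$ with curvature $\lambda$, the two versions of delocalized twisted cohomology are
\begin{align*}
H^*_{deloc}(X;G)&:=H^*(G_L;f_L^*\cL)\ ,\\
H^*_{dR,deloc}(X,(G,\lambda))&:=H^*\big(\Gamma_{LX}\,\Omega_{LX}(\cL)[[z]]_\lambda\big)\ .
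\end{align*}

\begin{theorem}[Bunke--Schick--Spitzweck]\label{deloc}
There is an isomorphism
$$H^*_{deloc}(X;G)\cong H^*_{dR,deloc}(X,(G,\lambda))\ ,$$
and in $D^+(\Sh_\Ab\mathbf{LX})$ there is an isomorphism
$$R(f_L)_*(\R_{\mathbf{G_L}})\otimes_\R\cL\cong\Omega_{LX}(\cL)[[z]]_\lambda\ .$$
\end{theorem}

\begin{proof}
Apply Theorem \ref{general} to $f_L:G_L\to LX$ and $\cE=\cL$.
\end{proof}

\subsubsection{}
Every smooth gerbe with band $U(1)$ over an orbifold has a connection, and its curvature represents the real Dixmier--Douady class \cite[Sec.~3.2 and Prop.~3.6]{TX}. Any other representative has the form $\lambda+d\mu$ for a two-form $\mu$ on the orbifold, and it is the curvature of $(\alpha,\beta+\mu)$. Hence Theorems \ref{general} and \ref{deloc} hold for every closed three-form representing this class.

\begin{thebibliography}{BSS08}

\bibitem[Bot73]{Bot}
R.~Bott.
\newblock On the Chern--Weil homomorphism and the continuous cohomology of Lie groups.
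\newblock {\em Adv. Math.}, 11:289--303, 1973.

\bibitem[Bry93]{Bry}
J.-L.~Brylinski.
\newblock {\em Loop spaces, characteristic classes and geometric quantization}.
\newblock Progress in Mathematics 107. Birkh\"auser, 1993.

\bibitem[BSS07]{BSS07}
U.~Bunke, T.~Schick, and M.~Spitzweck.
\newblock Sheaf theory for stacks in manifolds and twisted cohomology for $S^1$-gerbes.
\newblock {\em Algebr. Geom. Topol.}, 7:1007--1062, 2007. arXiv:math/0603698.

\bibitem[BSS08]{BSS08}
U.~Bunke, T.~Schick, and M.~Spitzweck.
\newblock Inertia and delocalized twisted cohomology.
\newblock {\em Homology Homotopy Appl.}, 10(1):129--180, 2008. arXiv:math/0609576.

\bibitem[BSS11]{BSS11}
U.~Bunke, T.~Schick, and M.~Spitzweck.
\newblock Periodic twisted cohomology and $T$-duality.
\newblock {\em Ast\'erisque}, 337, 2011. arXiv:0805.1459.

\bibitem[Car51]{Car}
H.~Cartan.
\newblock La transgression dans un groupe de Lie et dans un espace fibr\'e principal.
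\newblock In {\em Colloque de topologie (espaces fibr\'es), Bruxelles, 1950}, pages 57--71. 1951.

\bibitem[CR04]{CR}
W.~Chen and Y.~Ruan.
\newblock A new cohomology theory of orbifold.
\newblock {\em Comm. Math. Phys.}, 248(1):1--31, 2004.

\bibitem[Cra03]{Cra}
M.~Crainic.
\newblock Differentiable and algebroid cohomology, van Est isomorphisms, and characteristic classes.
\newblock {\em Comment. Math. Helv.}, 78:681--721, 2003.

\bibitem[FH13]{FH}
D.~S. Freed and M.~J. Hopkins.
\newblock Chern--Weil forms and abstract homotopy theory.
\newblock {\em Bull. Amer. Math. Soc.}, 50:431--468, 2013. arXiv:1301.5959.

\bibitem[Get94]{Get}
E.~Getzler.
\newblock The equivariant Chern character for non-compact Lie groups.
\newblock {\em Adv. Math.}, 109:88--107, 1994.

\bibitem[God58]{God}
R.~Godement.
\newblock {\em Topologie alg\'ebrique et th\'eorie des faisceaux}.
\newblock Hermann, 1958.

\bibitem[KT26]{KT}
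A.~Kraasch-Tarnowsky.
\newblock Perspectives on the Bott spectral sequence for Lie groupoids.
\newblock arXiv:2608.30743, 2026.

\bibitem[Tu99]{Tu}
J.-L. Tu.
\newblock La conjecture de Novikov pour les feuilletages hyperboliques.
\newblock {\em $K$-Theory}, 16(2):129--184, 1999.

\bibitem[TX06]{TX}
J.-L. Tu and P.~Xu.
\newblock Chern character for twisted $K$-theory of orbifolds.
\newblock {\em Adv. Math.}, 207:455--483, 2006. arXiv:math/0505267.

\end{thebibliography}

\end{document}
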